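\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Qcoh}{Qcoh}
\newcommand{\lMod}[1]{#1\text{-}\mathrm{Mod}}
\newcommand{\lmod}[1]{#1\text{-}\mathrm{mod}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Sc}{\mathcal S}
\newcommand{\U}{\mathcal U}
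\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\lp}{{}^{\perp_{0,1}}}
\newcommand{\lo}{{}^{\perp_1}}

\begin{document}
\title{Locally finitely presented wide subcategories\\ and the telescope conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the localizing subcategories which are compactly generated in their own right, in the derived category of a hereditary artinian or noetherian ring and of a smooth projective curve. They are the subquotients given by pairs of wide subcategories of finitely presented objects, and their hearts are the locally finitely presented wide subcategories. The proof rests on a strengthening of the telescope conjecture: the left perpendicular category of an arbitrary localizing subcategory is generated by compact objects. On the projective line, a localizing subcategory belongs to the list of Krause and Stevenson as soon as it has one non-zero compact object of its own.
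\end{abstract}
\maketitle

\section{Introduction}

A wide subcategory $\W$ of the category $\lmod R$ of finitely presented modules over a hereditary ring gives rise to two wide subcategories of $\lMod R$ which are closed under coproducts: the direct limit closure $\varinjlim\W$ and the perpendicular category $\W^{\perp_{0,1}}$. For the Kronecker algebra, or equivalently for the projective line, Krause and Stevenson \cite{KSte} asked whether every wide coreflective subcategory is obtained in this way. Angeleri H\"ugel and Sentieri \cite{AS} proved that over a tame hereditary algebra the two constructions yield exactly the left perpendicular categories of sets of indecomposable pure-injective modules.

Both descriptions depend on how a subcategory sits inside $\lMod R$. In this paper we show that the subcategories built from finitely presented modules can be recognized by an \emph{intrinsic} property, and that this is so in every representation type.

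Throughout, $\A$ denotes one of the following categories.
\begin{itemize}
\item[(R)] $\lMod R$, where $R$ is left hereditary and left artinian, or hereditary and noetherian on both sides.
\item[(C)] $\Qcoh\mathbb X$, where $\mathbb X$ is a smooth projective curve over a field.
\end{itemize}
We write $\A_0$ for the subcategory of noetherian objects. The wide subcategories $\X$ of $\A$ closed under coproducts correspond to the localizing subcategories $\D_\X$ of the derived category $\D(\A)$.

\medskip

{\bf Theorem A} (Theorem~\ref{classification})
{\it The following statements are equivalent for a wide subcategory $\X$ of $\A$ closed under coproducts.
\begin{itemize}
\item[(i)] The abelian category $\X$ is locally finitely presented.
\item[(ii)] The triangulated category $\D_\X$ is compactly generated.
\item[(iii)] There are wide subcategories $\U\subseteq\V$ of $\A_0$ such that $\X=\varinjlim\V\cap\U^{\perp_{0,1}}$.
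\end{itemize}
The pair $(\U,\V)$ can be chosen reduced, in the sense of Definition~\ref{reduced}, and it is then unique.}

\medskip

In (i) and (ii), finiteness is tested inside the subcategory. The generators may be very large in $\A$, and no closure under products or pure subobjects is assumed. For instance, the theorem determines all wide subcategories closed under coproducts that are equivalent to the module category of some ring. Over wild algebras both members of the pair are needed (Example~\ref{wild}).

The telescope conjecture predicts that the left perpendicular category of a localizing subcategory is generated by compact objects, provided that the subcategory is also reflective. It was proved for hereditary rings by Krause and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{KSto}, and for the projective line it is part of \cite{KSte}. The proof of Theorem A shows that in our setting the proviso can be dropped.

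\medskip

{\bf Theorem B} (Theorem~\ref{telescope})
{\it For every localizing subcategory $\Lc$ of $\D(\A)$, the category ${}^\perp\Lc$ is generated by objects which are compact in $\D(\A)$.}

\medskip

In the tame case we obtain an intrinsic description of the classes studied in \cite{AS,KSte}.

\medskip

{\bf Theorem C} (Theorems~\ref{tame} and~\ref{line})
{\it Over a tame hereditary algebra, a wide subcategory closed under coproducts is locally finitely presented if and only if it is left perpendicular to a set of indecomposable pure-injective modules.

A non-zero localizing subcategory $\Lc$ of $\D(\Qcoh\mathbb P^1_k)$ is a tensor ideal or is generated by a line bundle if and only if $\Lc$ has a non-zero object which is compact in $\Lc$.}

\medskip

This should be compared with Ringel's full exact embedding of all $k\langle x,y\rangle$-modules into the category of Kronecker modules \cite{Ri}. By Theorem C, the image of such an embedding is never a wide subcategory closed under coproducts. Our method also gives a Bongartz lemma for large modules: in case (R), every module $T$ with $\Ext^1_R(T,T^{(I)})=0$ for all sets $I$ is a direct summand of a tilting module (Theorem~\ref{rigid}).

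The techniques come from the Baer splitting problem. The reduction to countably generated objects is due to Eklof, Fuchs and Shelah \cite{EFS}, and the use of the Mittag-Leffler condition to Bazzoni and Herbera \cite{BH}, see also \cite{ABH}. Finite length filtrations of Baer modules over tame hereditary algebras were obtained in \cite{AHT}. What we add is the passage from countable to finite in Theorem~\ref{key}, where closure of $\X$ under extensions takes the place of closure under products. All results are proved in ZFC.

We do not classify the localizing subcategories which fail to be compactly generated, and we do not address the questions on $\tau$-tilting finiteness in \cite[Section 5]{AS}.

\bigskip

{\bf Structure of the paper.} Section 2 contains the preliminaries. In Section 3 we study objects without extensions into a class closed under coproducts. Theorems B, A and C are proved in Sections 4, 5 and 6, respectively. Section 7 deals with rigid objects and with two examples that delimit our hypotheses.

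\bigskip

{\bf Notation.} Subcategories are full and closed under isomorphisms. For a class $\B$ in $\A$, we let $\lo\B$ be the class of objects $Z$ with $\Ext^1(Z,\B)=0$, and $\lp\B$ the class of those which also satisfy $\Hom(Z,\B)=0$. The class $\B^{\perp_{0,1}}$ is defined dually. In $\D(\A)$, the symbol $\perp$ refers to morphisms of all degrees, and $\Loc\B$ and $\thick\B$ are the localizing and the thick subcategory generated by $\B$. An object is \emph{$\B$-filtered} if it is the union of a continuous well-ordered chain of subobjects, starting at $0$, with consecutive factors in $\B$. For an infinite cardinal $\lambda$, an object is \emph{$\lambda$-generated} if it is a sum of at most $\lambda$ noetherian subobjects. This property passes to subobjects.

\section{Wide and localizing subcategories}

The category $\A$ is locally noetherian, and $\Ext^2$ vanishes on it. Hence the restriction map $\Ext^1(Z,Y)\to\Ext^1(Z',Y)$ is surjective for all $Z'\subseteq Z$, and every class $\lo\B$ is closed under subobjects. By Eklof's Lemma \cite[Lemma 6.2]{GT}, an object filtered by $\lo\B$ lies in $\lo\B$.

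Every complex is isomorphic in $\D(\A)$ to the coproduct of its shifted cohomologies. For $X\in\A$ and a complex $Y$ we thus have
\begin{equation}\label{split}
\Hom_{\D(\A)}(X,Y)\cong\Hom(X,H^0Y)\oplus\Ext^1(X,H^{-1}Y).
\end{equation}
A subcategory is \emph{wide} if it is closed under kernels, cokernels and extensions. Let $\D_\X$ consist of the complexes with all cohomologies in $\X$. Then $\X\mapsto\D_\X$ is a bijection between the wide subcategories of $\A$ closed under coproducts and the localizing subcategories of $\D(\A)$. Similarly, the wide subcategories of $\A_0$ correspond to the thick subcategories of $\D^b(\A_0)$. We refer to \cite{Br} and \cite[Proposition 2.4]{KSto}. In particular, $\lp\X$ is wide and closed under coproducts, since it corresponds to ${}^\perp\D_\X$.

The category $\D(\A)$ is compactly generated, with compact objects $\D^b(\A_0)$. We recall Neeman's localization theorem \cite{N2} in the form we need. Let $\U$ be a wide subcategory of $\A_0$. Then $\Loc\U\cap\A_0=\U$, the category $\U^\perp$ is localizing, and every complex $Y$ fits into a functorial triangle
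\[
\Gamma Y\to Y\to LY\to\Gamma Y[1],\qquad \Gamma Y\in\Loc\U,\quad LY\in\U^\perp .
\]
The functor $L$ preserves coproducts. It sends $\D^b(\A_0)$ to compact objects of $\U^\perp$ and induces a fully faithful functor on $\D^b(\A_0)/\thick\U$. For a wide subcategory $\V\supseteq\U$ of $\A_0$ it follows that
\begin{equation}\label{subquotient}
\Loc\V\cap\U^\perp=\Loc(L\V).
\end{equation}

\begin{de}
Let $\X$ be a wide subcategory of $\A$ closed under coproducts. An object $X\in\X$ is \emph{finitely presented in $\X$} if $\Hom(X,-)$ preserves direct limits of objects of $\X$. The category $\X$ is \emph{locally finitely presented} if it has a generating set of such objects.
\end{de}

By (\ref{split}), an object $X\in\X$ is compact in $\D_\X$ if and only if $\Hom(X,-)$ and $\Ext^1(X,-)$ preserve coproducts of objects of $\X$.

\begin{lem}\label{fpcompact}
If $X$ is finitely presented in $\X$, then it is compact in $\D_\X$.
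\end{lem}

\begin{proof}
Only $\Ext^1$ needs an argument. Take an extension $0\to\bigoplus_{I}Y_i\to E\to X\to0$ with all $Y_i\in\X$. Then $X$ is the direct limit in $\X$ of the objects $E/\bigoplus_{J}Y_i$, where $J\subseteq I$ is finite. The identity of $X$ factors through one of them. For this $J$, the class of the extension maps to zero in $\Ext^1(X,\bigoplus_{I\setminus J}Y_i)$.
\end{proof}

For $F\in\A_0$ and a class $\B$, we denote by $r_\B(F)$ the intersection of the kernels of all morphisms from $F$ to objects of $\B$. The next lemma is where we use the specific shape of the categories in (R) and (C).

\begin{lem}\label{efface}
Let $\B$ be closed under finite coproducts, let $F\in\A_0$, and set $\overline F=F/r_\B(F)$. For every $Y\in\A$ and every $\xi\in\Ext^1(\overline F,Y)$ there are an object $B\in\B$, a morphism $\varphi:\overline F\to B$ and a class $\eta\in\Ext^1(B,Y)$ such that $\xi=\varphi^*\eta$.
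\end{lem}

\begin{proof}
The kernels $K$ of the morphisms from $\overline F$ to $\B$ form a downward directed family with zero intersection. It is enough to find a member $K=\ker\varphi$ on which $\xi$ restricts to zero. Indeed, $\xi$ then comes from $\operatorname{Im}\varphi$, and hence from the target of $\varphi$.

If $R$ is left artinian, some $K$ is zero. If $R$ is hereditary noetherian, then $\overline F=P\oplus N$ with $P$ projective and $N$ of finite length \cite[5.4.6 and 5.7.4]{MR}. Some $K$ meets $N$ trivially, so it embeds in $P$ and is projective.

In case (C), the class $\xi$ comes from a coherent subsheaf of $Y$, so we may assume $Y$ coherent. The spaces $\Hom(Y,K\otimes\omega_{\mathbb X})$ form a downward directed family of finite dimensional spaces with zero intersection. One of them is therefore zero, and $\Ext^1(K,Y)=0$ for this $K$ by Serre duality.
\end{proof}

\section{Classes closed under coproducts}

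In this section $\B$ is a class in $\A$ closed under coproducts, and $\Sc$ is the class of countably generated objects in $\lo\B$. The first two results are known for modules \cite{EFS,BH}. We include proofs in order to cover both of our cases.

We will use two theorems on filtrations. Let $M$ be a module over a ring, and let $\mathcal C$ be a set of countably presented modules.
\begin{itemize}
\item[-] \emph{Shelah's Singular Compactness Theorem} \cite[Theorem 7.29]{GT}. Assume that the minimal number of generators of $M$ is a singular cardinal $\lambda$. Assume that for every regular uncountable $\kappa<\lambda$ there is a family of $\mathcal C$-filtered submodules with fewer than $\kappa$ generators, which is closed under unions of well-ordered chains of length less than $\kappa$, and such that every subset of $M$ of size less than $\kappa$ lies in a member. Then $M$ is $\mathcal C$-filtered.
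\item[-] \emph{Hill's Lemma} \cite[Theorem 7.10]{GT}. If $M$ is $\mathcal C$-filtered, there is a family of countably presented submodules $H$, with $H$ and $M/H$ both $\mathcal C$-filtered, which is closed under unions of countable chains, and such that every countable subset of $M$ lies in a member.
\end{itemize}
Both apply in case (C) as well. Cover $\mathbb X$ by two affine open sets $U$ and $V$. The diagrams $M_U\to M_{U\cap V}\leftarrow M_V$ of modules over the three coordinate rings are the modules over a left noetherian triangular matrix ring. The quasi-coherent sheaves form a wide subcategory of this module category which is closed under coproducts, and the coherent sheaves are its finitely generated members. In particular, a module filtered by sheaves is a sheaf.

\begin{prop}\label{countable}
Every $Z\in\lo\B$ is $\Sc$-filtered. Moreover, there is a family $\Hc$ of countably generated subobjects of $Z$ with the following properties.
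\begin{enumerate}
\item Every countably generated subobject of $Z$ is contained in a member of $\Hc$.
\item $\Hc$ is closed under unions of countable chains.
\item For $H\in\Hc$, the object $Z/H$ is $\Sc$-filtered and thus lies in $\lo\B$.
\end{enumerate}
\end{prop}

\begin{proof}
By Hill's Lemma it suffices to prove the first statement. We use induction on the least infinite cardinal $\lambda$ such that $Z$ is $\lambda$-generated, the case $\lambda=\aleph_0$ being trivial. Call an object \emph{small} if it is a sum of fewer than $\lambda$ noetherian subobjects. The small subobjects of $Z$ lie in $\lo\B$, so they are $\Sc$-filtered by induction. If $\lambda$ is singular, Shelah's theorem gives the claim.

Let $\lambda$ be regular. Write $Z$ as the union of a continuous chain $(Z_\alpha)_{\alpha<\lambda}$ of small subobjects with $Z_0=0$. We choose the chain so that $Z_{\alpha+1}/Z_\alpha\notin\lo\B$ whenever some small subobject $Z'\supseteq Z_\alpha$ satisfies $Z'/Z_\alpha\notin\lo\B$. This is possible because $\lo\B$ is closed under subobjects. For each $\alpha$ pick an extension
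\[
\xi_\alpha:\quad 0\to B_\alpha\to N_\alpha\to Z_{\alpha+1}/Z_\alpha\to0
\]
with $B_\alpha\in\B$, which is non-split if $Z_{\alpha+1}/Z_\alpha\notin\lo\B$.

We construct a continuous chain of extensions $0\to\bigoplus_{\beta<\alpha}B_\beta\to M_\alpha\to Z_\alpha\to0$. Given $M_\alpha$, choose an extension $M'_\alpha$ of $Z_{\alpha+1}$ by $\bigoplus_{\beta<\alpha}B_\beta$ which restricts to $M_\alpha$. Let $M_{\alpha+1}$ be the pullback of $M'_\alpha$ and $N_\alpha$ over $Z_{\alpha+1}/Z_\alpha$. Then $M_{\alpha+1}/M_\alpha\cong N_\alpha$.

The union $M$ of the chain is an extension of $Z$ by $\bigoplus_{\alpha<\lambda}B_\alpha\in\B$, so it has a section $s:Z\to M$. The ordinals $\alpha$ with $s(Z_\alpha)\subseteq M_\alpha$ form a closed unbounded set $E\subseteq\lambda$. For $\alpha\in E$, the section induces a morphism
\[
Z_{\alpha+1}/Z_\alpha\longrightarrow N_\alpha\oplus\bigoplus_{\beta>\alpha}B_\beta ,
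\]
whose first component splits $\xi_\alpha$. By the choice of the chain, $Z_\beta/Z_\alpha\in\lo\B$ for all $\beta>\alpha$. So $(Z_\alpha)_{\alpha\in E}$ is a filtration with small factors in $\lo\B$, and the induction hypothesis applies to these factors.
\end{proof}

\begin{lem}\label{ML}
Let $Z\in\Sc$, and let $C\subseteq Z$ be noetherian. There is a noetherian object $D$ with $C\subseteq D\subseteq Z$ such that, for every morphism $g:D\to B$ with $B\in\B$, the restriction $g|_C$ extends to $Z$.
\end{lem}

\begin{proof}
Write $Z$ as the union of noetherian subobjects $C=C_0\subseteq C_1\subseteq\cdots$. Suppose that for every $n$ there is $g_n:C_n\to B_n$ with $B_n\in\B$ such that $g_n|_C$ does not extend to $Z$. Set $B=\bigoplus_n B_n$ and apply $\Hom(-,B)$ to the sequence $0\to\bigoplus C_n\to\bigoplus C_n\to Z\to0$. As $\Ext^1(Z,B)=0$, there are $h_n:C_n\to B$ with $g_n=h_n-h_{n+1}|_{C_n}$ for all $n$.

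Let $h_n^m$ be the $m$-th component of $h_n$. Since $C$ is noetherian, there is $m$ with $h_0^m=0$. For $n\ne m$ we have $h_n^m=h_{n+1}^m|_{C_n}$. So the morphisms $h_n^m$ with $n>m$ define a morphism $h:Z\to B_m$, while $h_m^m|_C=h_0^m=0$. Then $g_m|_C=-h|_C$, a contradiction.
\end{proof}

\begin{lem}\label{small}
Let $Z\in\lo\B$. Assume that every morphism from $Z$ to a countable coproduct of objects of $\B$ has only finitely many non-zero components. Then there is a noetherian subobject $C\subseteq Z$ with $\Hom(Z/C,\B)=0$.
\end{lem}

\begin{proof}
Suppose not, and take $\Hc$ as in Proposition~\ref{countable}. We choose recursively morphisms $f_n:Z\to B_n$ with $B_n\in\B$, and members $H_0\subseteq H_1\subseteq\cdots$ of $\Hc$. Each $H_n$ is written as the union of an ascending chain of noetherian subobjects $H_{n,m}$, $m\geq0$. At step $n$, we first pick $f_n\neq0$ vanishing on the noetherian object $\sum_{i<n}H_{i,n}$, and then $H_n$ with $f_n|_{H_n}\ne0$.

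The union $H$ of the $H_n$ belongs to $\Hc$. Every noetherian subobject of $H$ is annihilated by almost all $f_n$. So the $f_n$ define a morphism $H\to\bigoplus B_n$, all of whose components are non-zero. It extends to $Z$ because $Z/H\in\lo\B$. This contradicts the assumption.
\end{proof}

\section{The telescope property}

We now fix a wide subcategory $\X$ of $\A$ closed under coproducts, and we set
\[
\U=\A_0\cap\lp\X .
\]
This is a wide subcategory of $\A_0$. The following result is the core of the paper.

\begin{thm}\label{key}
Let $\B\subseteq\X$ be a class closed under coproducts such that every object of $\X$ embeds in an object of $\B$. Let $Z\in\lo\B$, and let $C\subseteq Z$ be a noetherian subobject with $\Hom(Z/C,\X)=0$. Then there is a noetherian object $C'$ with $C\subseteq C'\subseteq Z$ such that $Z/C'$ is $\U$-filtered.
\end{thm}

\begin{proof}
We start with an observation:
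\begin{equation}\label{obs}
\Hom(W,\X)=0\ \text{ and }\ W\in\lo\B\quad\Longrightarrow\quad W\in\lp\X .
\end{equation}
Indeed, embed $Y\in\X$ in some $B\in\B$. Then $B/Y\in\X$, and $\Ext^1(W,Y)$ lies between $\Hom(W,B/Y)=0$ and $\Ext^1(W,B)=0$ in an exact sequence.

\smallskip
\emph{Step 1. If $Z$ is countably generated, there is a noetherian $C'\supseteq C$ with $Z/C'\in\lp\X$.}

Choose $D$ as in Lemma~\ref{ML}, set $F=D/C$, and define $C'\subseteq D$ by $C'/C=r_\X(F)$. Consider a morphism $g:C'\to Y$ with $Y\in\X$. The obstruction to extending $g$ to $D$ is a class $\xi\in\Ext^1(D/C',Y)$. By Lemma~\ref{efface}, it is a pullback of an extension $0\to Y\to Y'\to Y''\to0$ with $Y''\in\X$. Hence $\xi$ maps to zero in $\Ext^1(D/C',Y')$. Now $Y'$ lies in $\X$, so it embeds in some $B\in\B$. We obtain a monomorphism $\iota:Y\to B$ such that $\iota g$ extends to a morphism $g':D\to B$.

If $g$ vanishes on $C$, then $g'$ factors through $F$, and so it vanishes on $C'$. This proves
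\[
\Hom(C'/C,\X)=0 .
\]
For arbitrary $g$, the choice of $D$ provides a morphism $h:Z\to B$ with $h|_C=\iota g|_C$. The composition $Z\to B\to B/Y$ vanishes on $C$. It is zero, because $B/Y\in\X$ and $\Hom(Z/C,\X)=0$. So $h$ is a morphism $Z\to Y$. It agrees with $g$ on $C$, and therefore on $C'$.

We have shown that $\Hom(Z,Y)\to\Hom(C',Y)$ is surjective for all $Y\in\X$. As $Z\in\lo\B$, this gives $Z/C'\in\lo\B$. Since also $\Hom(Z/C',\X)=0$, the claim follows from (\ref{obs}).

\smallskip
\emph{Step 2. Every countably generated $W\in\lp\X$ is $\U$-filtered.}

Step 1 applies to $W$ and to any of its noetherian subobjects. So each of them is contained in a noetherian subobject $C'$ with $W/C'\in\lp\X$. Since $\lp\X$ is wide, $C'\in\U$. Hence $W$ is the union of an ascending sequence of objects of $\U$, and the consecutive factors lie in $\U$.

\smallskip
\emph{Step 3. The general case.}

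By Proposition~\ref{countable}, there is a continuous chain $(Z_\alpha)$ with union $Z$ and consecutive factors in $\Sc$, such that $Z_0$ is countably generated and contains $C$. Each $Z/Z_\alpha$ is $\Sc$-filtered and is a quotient of $Z/C$. By (\ref{obs}) it lies in $\lp\X$. So the factors $Z_{\alpha+1}/Z_\alpha$ lie in $\lp\X$, and they are $\U$-filtered by Step 2.

Moreover, $\Ext^1(Z/Z_0,\X)=0$ and $\Hom(Z/C,\X)=0$ imply $\Hom(Z_0/C,\X)=0$. Steps 1 and 2, applied to $Z_0$, give a noetherian $C'\supseteq C$ such that $Z_0/C'$ is $\U$-filtered. Then so is $Z/C'$.
\end{proof}

\begin{thm}\label{telescope}
Every object of $\lp\X$ is $\U$-filtered. We have
\[
\lp\X=\varinjlim\U\qquad\text{and}\qquad{}^\perp\D_\X=\Loc\U .
\]
\end{thm}

\begin{proof}
Let $Z\in\lp\X$, and apply Theorem~\ref{key} with $\B=\X$ and $C=0$. The object $Z/C'$ is $\U$-filtered, so it lies in $\lp\X$. Then $C'\in\U$, and $Z$ is $\U$-filtered.

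Let $(Z_\alpha)$ be a $\U$-filtration of $Z$. We show by induction that every noetherian $N\subseteq Z_\alpha$ is contained in a subobject of $Z_\alpha$ belonging to $\U$. Limit steps are clear. If $N\subseteq Z_{\alpha+1}$, we may enlarge $N$ so that it maps onto $Z_{\alpha+1}/Z_\alpha$. Choose $U\in\U$ with $N\cap Z_\alpha\subseteq U\subseteq Z_\alpha$. Then $N+U$ is an extension of $Z_{\alpha+1}/Z_\alpha$ by $U$, so it belongs to $\U$.

Thus $\lp\X\subseteq\varinjlim\U$. The reverse inclusion holds because $\lp\X$ is wide and closed under coproducts. It follows that $\lp\X$ is the smallest such subcategory containing $\U$, which is the last statement.
\end{proof}

For a wide subcategory $\V$ of $\A_0$, we can apply the theorem to $\X=\V^{\perp_{0,1}}$. As ${}^\perp(\V^\perp)=\Loc\V$, we recover the equality $\Loc\V\cap\A=\varinjlim\V$.

\section{Compact objects and the classification}

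We keep $\X$ and $\U=\A_0\cap\lp\X$ as above, and we let $L$ be the localization functor associated to $\U$. Notice that $\D_\X\subseteq\U^\perp$.

\begin{prop}\label{compact}
The following statements are equivalent for $X\in\X$.
\begin{itemize}
\item[(i)] $X$ is compact in $\D_\X$.
\item[(ii)] $X$ is finitely presented in $\X$.
\item[(iii)] There is a noetherian subobject $C\subseteq X$ with $X/C\in\varinjlim\U$.
\end{itemize}
In this case $X\cong LC$.
\end{prop}

\begin{proof}
(ii) $\Rightarrow$ (i) is Lemma~\ref{fpcompact}.

(iii) $\Rightarrow$ (ii): The functors $\Hom(X,-)$ and $\Hom(C,-)$ agree on $\X$, and $C$ is noetherian. Moreover, $X\in\U^\perp$ and $X/C\in\Loc\U$, so $X\cong LC$.

(i) $\Rightarrow$ (iii): Let $\B$ be the class of all $B\in\X$ with $\Ext^1(X,B)=0$. It is closed under coproducts by (i). We claim that every $Y\in\X$ embeds in an object of $\B$. Set $Y_0=Y$, and choose universal extensions
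\[
0\to Y_n\to Y_{n+1}\to X^{(I_n)}\to0,
\]
so that the maps $\Ext^1(X,Y_n)\to\Ext^1(X,Y_{n+1})$ are zero. The union $B$ of the $Y_n$ lies in $\X$. The epimorphism $\bigoplus Y_n\to B$ induces a map
\[
\bigoplus_n\Ext^1(X,Y_n)\cong\Ext^1\Bigl(X,\bigoplus_nY_n\Bigr)\longrightarrow\Ext^1(X,B)
\]
which is both surjective and zero. So $B\in\B$, as claimed.

By Lemma~\ref{small}, there is a noetherian $C_0\subseteq X$ with $\Hom(X/C_0,\B)=0$, and hence $\Hom(X/C_0,\X)=0$. Theorem~\ref{key} yields a noetherian $C\subseteq X$ such that $X/C$ is $\U$-filtered. Then $X/C$ lies in $\lp\X=\varinjlim\U$.
\end{proof}

Different pairs of wide subcategories can define the same subquotient. The following condition singles out one of them. It only involves $\D^b(\A_0)$.

\begin{de}\label{reduced}
A pair $\U'\subseteq\V'$ of wide subcategories of $\A_0$ is \emph{reduced} if no non-zero object of the Verdier quotient $\D^b(\A_0)/\thick\U'$ is left perpendicular to the image of $\thick\V'$.
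\end{de}

\begin{thm}\label{classification}
The following statements are equivalent.
\begin{itemize}
\item[(i)] $\X$ is locally finitely presented.
\item[(ii)] $\D_\X$ is compactly generated.
\item[(iii)] $\X=\varinjlim\V'\cap\U'^{\perp_{0,1}}$ for some wide subcategories $\U'\subseteq\V'$ of $\A_0$.
\end{itemize}
The assignment $(\U',\V')\mapsto\Loc\V'\cap\U'^\perp$ is a bijection between the reduced pairs and the compactly generated localizing subcategories of $\D(\A)$.
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii): The finitely presented generators of $\X$ are compact in $\D_\X$ by Lemma~\ref{fpcompact}. By (\ref{split}), every non-zero complex in $\D_\X$ receives a non-zero morphism from a shift of one of them.

(ii) $\Rightarrow$ (iii): Replacing compact generators by their cohomologies, we can assume that $\D_\X$ is generated by compact objects $X_i\in\X$. By Proposition~\ref{compact}, we have $X_i\cong LC_i$ with $C_i\in\A_0$. The subcategory
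\[
\V=\{C\in\A_0\mid LC\in\D_\X\}
\]
is wide, and it contains $\U$ and all $C_i$. Hence $\D_\X=\Loc(L\V)$, which equals $\Loc\V\cap\U^\perp$ by (\ref{subquotient}). Now intersect with $\A$.

(iii) $\Rightarrow$ (i): Let $L'$ be the localization functor associated to $\U'$. For $V\in\V'$, the complex $L'V$ is compact in $\D_\X=\Loc\V'\cap\U'^\perp$, and so is its direct summand $H^0(L'V)$. The latter is finitely presented in $\X$ by Proposition~\ref{compact}. Every $Y\in\X$ is a quotient of a coproduct of objects $V\in\V'$. Each morphism $V\to Y$ factors through $L'V$, and thus through $H^0(L'V)$. So these objects generate $\X$.

It remains to establish the bijection. In the situation of (iii) we have $\D_\X=\Loc(L'\V')$. So a compact complex $C$ lies in ${}^\perp\D_\X$ if and only if $L'C$ is left perpendicular to $L'\V'$. Since $L'$ is fully faithful on $\D^b(\A_0)/\thick\U'$, the pair $(\U',\V')$ is reduced precisely when $\U'=\U$. In particular, the pair $(\U,\V)$ constructed above is reduced. Conversely, let $\U'=\U$. For $C\in\A_0$, we have $LC\in\Loc\V'$ if and only if $C\in\Loc\V'\cap\A_0=\V'$. Hence $\V'=\V$.
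\end{proof}

\begin{rem}
In case (R), let $R_\W$ be the universal localization of $R$ at a wide subcategory $\W$ of $\lmod R$. Then $\D(\lMod{R_\W})$ identifies with $\W^\perp$, see \cite{KSto}. Its compactly generated localizing subcategories are therefore classified by the reduced pairs $(\U',\V')$ with $\W\subseteq\U'$. This covers rings which are far from noetherian, such as the finitely generated free algebras over a field.
\end{rem}

\begin{ex}\label{wild}
Let $\Lambda$ be the path algebra of the quiver with two vertices and three parallel arrows $a,b,c$. The representations on which $a$ is invertible form a wide subcategory, which we identify with $\lMod{k\langle b,c\rangle}$. Let $S$ and $T$ be the one-dimensional $k\langle b,c\rangle$-modules given by $(b,c)=(0,0)$ and $(b,c)=(1,0)$. Let $\U'$ be the extension closure of $S$, and $\V'$ the extension closure of $S$ and $T$. Then $\X=\varinjlim\V'\cap\U'^{\perp_{0,1}}$ is locally finitely presented, and it is non-zero because $T\notin\U'$.

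For $0\neq X\in\X$, the map $(b,c):X\to X^2$ is bijective. So $X$ is infinite dimensional, and $\X$ is not of the form $\varinjlim\W$. Furthermore, $c$ is surjective and locally nilpotent on $X$, so it is not locally nilpotent on $X^{\mathbb N}$. Hence $\X$ is not closed under products, and it is not of the form $\W^{\perp_{0,1}}$ either.
\end{ex}

\section{Tame hereditary algebras and the projective line}

In the tame case the phenomenon of Example~\ref{wild} does not occur.

\begin{thm}\label{tame}
Let $\Lambda$ be a finite dimensional tame hereditary algebra. The following statements are equivalent for a wide subcategory $\X$ of $\lMod\Lambda$ closed under coproducts.
\begin{itemize}
\item[(i)] $\X$ is locally finitely presented.
\item[(ii)] $\X=\lp\mathcal P$ for a set $\mathcal P$ of indecomposable pure-injective modules.
\item[(iii)] $\X=\varinjlim\W$ or $\X=\W^{\perp_{0,1}}$ for a wide subcategory $\W$ of $\lmod\Lambda$.
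\end{itemize}
\end{thm}

\begin{proof}
The equivalence of (ii) and (iii) is proved in \cite[Section 7]{AS}, and (iii) implies (i) by Theorem~\ref{classification}. Assume (i). By Theorem~\ref{classification}, $\X$ is the intersection of two subcategories satisfying (iii), and hence (ii). Condition (ii) is preserved by intersections.
\end{proof}

Let $k$ be a field. We call a localizing subcategory of $\D(\Qcoh\mathbb P^1_k)$ \emph{standard} if it is a tensor ideal or equals $\Loc\Oc(n)$ for some $n\in\mathbb Z$. These are the subcategories in the list of Krause and Stevenson. We recall two facts from \cite{KSte}.
\begin{itemize}
\item[-] The localizing tensor ideals correspond, via support, to the subsets of the scheme $\mathbb P^1_k$.
\item[-] The proper wide subcategories of $\operatorname{coh}\mathbb P^1_k$ are the categories $\operatorname{add}\Oc(n)$ and the categories $\mathbf t_P$ of torsion sheaves supported in a set $P$ of closed points.
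\end{itemize}

\begin{thm}\label{line}
The following statements are equivalent for a non-zero localizing subcategory $\Lc$ of $\D(\Qcoh\mathbb P^1_k)$.
\begin{itemize}
\item[(i)] $\Lc$ is standard.
\item[(ii)] $\Lc$ is compactly generated.
\item[(iii)] $\Lc$ has a non-zero object which is compact in $\Lc$.
\end{itemize}
\end{thm}

\begin{proof}
The tensor ideals are the categories $\Loc\mathbf t_P$ and $\mathbf t_P^\perp$. Moreover, $\Oc(n)^\perp=\Loc\Oc(n-1)$, and $\Loc\mathbf t_Q\cap\mathbf t_P^\perp=\Loc\mathbf t_{Q\setminus P}$ for $P\subseteq Q$. So the subquotients in Theorem~\ref{classification} are exactly the standard subcategories. This gives (i) $\Leftrightarrow$ (ii), and (ii) $\Rightarrow$ (iii) is clear.

(iii) $\Rightarrow$ (i): Let $X\neq0$ be compact in $\Lc$. Then $\Loc X$ is compactly generated, hence standard. So $\Lc$ contains a line bundle, a simple sheaf $k(x)$, or the sheaf $\mathcal K$ of rational functions.

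Assume $\Oc(n)\in\Lc$. For $Y\in\Lc$, the cone of the evaluation map $\mathbf R\!\Hom(\Oc(n),Y)\otimes_k\Oc(n)\to Y$ lies in $\Lc$ and is a coproduct of shifts of $\Oc(n-1)$. If all these cones vanish, then $\Lc=\Loc\Oc(n)$. Otherwise $\Lc$ contains $\Oc(n-1)$ and $\Oc(n)$, and it is the whole derived category.

Assume $k(x)\in\Lc$. Then $\Lc$ contains all complexes supported at $x$. So it is the preimage of a localizing subcategory of $\D(\Qcoh U)$, where $U=\mathbb P^1_k\setminus\{x\}$. Since $U$ is affine, this subcategory is a tensor ideal, and then so is $\Lc$.

Assume $\mathcal K\in\Lc$. For $Y\in\Lc$ we have $Y\otimes\mathcal K\in\Loc\mathcal K\subseteq\Lc$. So the cone of $Y\to Y\otimes\mathcal K$ lies in $\Lc$, and it has torsion cohomology. If all these cones vanish, then $\Lc$ is the tensor ideal $\Loc\mathcal K$. Otherwise $\Lc$ contains a non-zero sheaf supported at a closed point $x$. By Neeman's classification \cite{N1} for the local ring at $x$, it then contains $k(x)$, and we are in the previous case.
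\end{proof}

\section{Rigid objects and two examples}

The classical construction of a Bongartz complement for a module $T$ requires that $T^{\perp_1}$ be closed under coproducts. This can fail even if $\Ext^1(T,T^{(I)})=0$ for all sets $I$, as the abelian group $\mathbb Q$ shows. A variant of Theorem~\ref{key} removes the requirement. Here $\Add T$ denotes the class of direct summands of coproducts of copies of $T$.

\begin{thm}\label{rigid}
Let $T\in\A$ satisfy $\Ext^1(T,T^{(I)})=0$ for all sets $I$, and set $\B=\Add T$. Then every object of $\lo\B$ is filtered by $\A_0\cap\lo\B$. In case (R), the module $T$ is a direct summand of a tilting module.
\end{thm}

\begin{proof}
By Proposition~\ref{countable} it suffices to consider a countably generated $Z\in\lo\B$. Given a noetherian $C\subseteq Z$, choose $D$ as in Lemma~\ref{ML}, and define $C'\subseteq D$ by $C'/C=r_\B(D/C)$. Since $\Ext^1(\B,\B)=0$, Lemma~\ref{efface} gives $D/C'\in\lo\B$. So every $g:C'\to B$ with $B\in\B$ extends to $D$. If $g$ vanishes on $C$, it follows that $g=0$. In general, $g|_C$ extends to $Z$, and this extension must agree with $g$ on $C'$. Hence $Z/C'\in\lo\B$. Repeating the argument, we write $Z$ as the union of an ascending sequence of noetherian subobjects $C'_n$ with $Z/C'_n\in\lo\B$. The consecutive factors lie in $\lo\B$, which proves the first statement.

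In case (R), set $\Sc_0=\lmod R\cap\lo\B$. This class consists of finitely presented modules of projective dimension at most one. So there is a tilting module $T'$ with $\Sc_0^{\perp_1}=\Gen T'$, and $\Add T'=\Gen T'\cap\lo(\Gen T')$, see \cite[Chapter 13]{GT}. Now $T\in\Sc_0^{\perp_1}$, and $T$ is $\Sc_0$-filtered by the first statement. By Eklof's Lemma, $T\in\Add T'$. Hence $T\oplus T'$ is a tilting module.
\end{proof}

We end by showing that the assumptions on the ring cannot simply be omitted.

\begin{ex}
(1) Keller's counterexample to the telescope conjecture \cite{Ke} is a valuation domain $R$ with non-zero idempotent maximal ideal and residue field $k$. The category $\Lc=\D(\lMod k)$ is a proper, compactly generated, localizing subcategory of $\D(\lMod R)$. No non-zero perfect complex lies in $\Lc$ or in ${}^\perp\Lc$. So $\Lc$ is not a subquotient given by perfect complexes, and the analogues of Theorems A and B both fail.

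(2) Theorem B does not extend to all left hereditary left noetherian rings. Jategaonkar \cite{J} constructs a local principal left ideal domain $R$ whose radical $J$ contains an element $0\neq y\in\bigcap_nJ^n$. Let $\X$ consist of the modules all of whose elements are annihilated by some power of $J$. This is a wide subcategory closed under coproducts. By Nakayama's Lemma, $\lp\X$ contains no non-zero finitely generated module. On the other hand, $y$ acts as zero on $\X$. So $\lp\X$ contains the non-zero direct limit of the sequence $R\to R\to\cdots$ given by right multiplication with $y$.
\end{ex}

\end{document}
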